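\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The least doubling constant is at least 2]{A short proof that the least doubling constant of a metric space is at least 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soria and Tradacete proved that, on a metric space with at least two points, no measure has doubling constant smaller than $2$. We give a one-page proof, which uses only the triangle inequality and the finite additivity of the measure. It needs neither compactness nor a passage to the completion, and it also yields a local, quantitative form of the bound.
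\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction and motivation}

Let $(X,d)$ be a metric space, with open balls $B(x,r)=\{y\in X:d(x,y)<r\}$. A Borel measure $\mu$ on $X$, positive and finite on every ball, is said to be doubling when
$$
C_\mu=\sup_{x\in X,\ r>0}\frac{\mu(B(x,2r))}{\mu(B(x,r))}
$$
is finite (cf. \cite{CW}). Note that $C_\mu\geq1$. The following invariant is due to Soria and Tradacete \cite{ST}.

\begin{definition}
The least doubling constant $C_{(X,d)}$ is the infimum of $C_\mu$ over all doubling measures $\mu$ on $(X,d)$, with the convention $\inf\emptyset=\infty$.
\end{definition}

Their main result \cite[Theorem 3.1]{ST} states that $C_{(X,d)}\geq2$ as soon as $X$ has two points. This is sharp: both the Lebesgue measure on $\mathbb R$ and the counting measure on a two-point space have $C_\mu=2$. Later work on graphs \cite{DST} and on minimizing measures \cite{BCCT} quotes the bound from \cite{ST}, and we know of no other proof.

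The argument in \cite{ST} has three stages. First, the measure is extended to the completion of $X$, without increasing its doubling constant, by a lemma of Saksman \cite[Lemma 1]{S}. Second, balls are shown to be totally bounded, so that closed balls in the completion are compact. Third comes a dichotomy \cite[Proposition 3.8]{ST}, which reflects the two examples above. If the spheres around a point are non-empty for a whole interval of radii, a packing argument applies (\cite[Theorem 3.5]{ST}, or the shorter \cite[Theorem 4.2]{ST}). If one of them is empty, compactness provides a closest pair of points $a,b$ on opposite sides of it, and the bound follows because $B(a,d(a,b))$ and $B(b,d(a,b))$ are disjoint.

We keep the idea of this dichotomy, with annuli in place of spheres, and dispense with the first two stages altogether. The new ingredient is an iteration along the radii
$$
\tfrac12\,d(a,b),\quad \tfrac34\,d(a,b),\quad \tfrac78\,d(a,b),\quad\dots,
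$$
which works for a pair $a,b$ that is only nearly closest. Such a pair exists by the definition of an infimum. Both sides of the dichotomy then lead, in a few lines, to the same inequality $2^n\leq C_\mu^{n+3}$.

\medskip

Section~\ref{sec2} records the only estimate that we need, and Section~\ref{sec3} contains the proof that $C_{(X,d)}\geq2$ (Theorem~\ref{main}). No outside result is used. In Section~\ref{sec4} we read off from that proof where, and at what scale, a ball with doubling ratio at least $2-\varepsilon$ can be found (Corollary~\ref{local}).

\section{A preliminary estimate for disjoint balls}\label{sec2}

We begin with the usual volume count of Coifman and Weiss \cite[p.~67]{CW} (see also \cite[Proposition 2.2]{ST}).

\begin{lemma}\label{count}
Let $\mu$ be a doubling measure on $(X,d)$, let $U$ be the union of $q$ pairwise disjoint balls $B(y_1,r),\dots,B(y_q,r)$, and let $m\in\mathbb N$. If a Borel set $E$ is contained in $B(y_j,2^mr)$ for every $j$, then
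$$
q\,\mu(E)\leq C_\mu^m\,\mu(U).
$$
\end{lemma}

\begin{proof}
Add the $q$ inequalities $\mu(E)\leq\mu(B(y_j,2^mr))\leq C_\mu^m\,\mu(B(y_j,r))$.
\end{proof}

\section{Proof of the lower bound $C_{(X,d)}\geq2$}\label{sec3}

\begin{theorem}[Soria and Tradacete]\label{main}
Every doubling measure $\mu$ on a metric space $(X,d)$ with at least two points satisfies $C_\mu\geq2$. That is, $C_{(X,d)}\geq2$.
\end{theorem}

\begin{proof}
It suffices to show that
\begin{equation}\label{goal}
2^n\leq C_\mu^{n+3}\qquad\text{for every integer } n\geq1,
\end{equation}
since $2^{n/(n+3)}\to2$. Fix $n$, put $N=2^n$, and take distinct points $o,p\in X$. Multiplying $d$ by a positive constant does not change $C_\mu$, so we may assume that $d(o,p)=2N$. Consider the annuli
$$
S_j=\{z\in X: 2j\leq d(o,z)<2j+1\},\qquad j=0,\dots,N-1.
$$

\medskip
\noindent\emph{Case 1: every $S_j$ contains a point $x_j$.} These $N$ points are more than $1$ apart, so the balls $B(x_j,1/2)$ are pairwise disjoint. Their union $U$ satisfies $U\subset B(o,2N)\subset B(x_j,4N)$ for every $j$. Since $4N=2^{n+3}\cdot\frac12$, Lemma~\ref{count} gives $2^n\mu(U)\leq C_\mu^{n+3}\mu(U)$, and \eqref{goal} follows.

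\medskip
\noindent\emph{Case 2: some $S_j$ is empty.} The set $A=B(o,2j+1)$ contains $o$ but not $p$ and, because $S_j=\emptyset$,
$$
\delta=\inf\{d(a,b):a\in A,\ b\in X\setminus A\}\geq1.
$$
Hence we can choose $a\in A$ and $b\in X\setminus A$ whose distance $\ell=d(a,b)$ satisfies $(1-2^{-n-1})\ell<\delta$. For $k=1,\dots,n+1$, set
$$
r_k=(1-2^{-k})\ell\qquad\text{and}\qquad U_k=B(a,r_k)\cup B(b,r_k).
$$
Each of these unions is disjoint: as $r_k<\delta$, the first ball lies in $A$ and the second in $X\setminus A$. For $k\leq n$ we have $\ell+r_k=2r_{k+1}$, so $U_k$ is contained in both $B(a,2r_{k+1})$ and $B(b,2r_{k+1})$. By Lemma~\ref{count},
\begin{equation}\label{step}
2\mu(U_k)\leq C_\mu\,\mu(U_{k+1}),\qquad k=1,\dots,n.
\end{equation}
On the other hand $r_{n+1}<2r_1$, so doubling the two balls of $U_1$ gives $\mu(U_{n+1})\leq C_\mu\,\mu(U_1)$. Therefore
$$
2^n\mu(U_1)\leq C_\mu^n\,\mu(U_{n+1})\leq C_\mu^{n+1}\mu(U_1),
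$$
and \eqref{goal} follows again, since $C_\mu\geq1$.
\end{proof}

\begin{remark}
The radii in Case 2 obey the recursion $r\mapsto(\ell+r)/2$, a single step of which, from $\ell/3$ to $2\ell/3$, already occurs in the proof of the weaker bound $C_\mu\geq\frac{1+\sqrt5}{2}$ in \cite[Proposition 2.6]{ST}. At the fixed point $r=\ell$, inequality \eqref{step} becomes the criterion of \cite[Corollary 3.7]{ST}: if $B(a,\ell)\cap B(b,\ell)=\emptyset$, then $C_\mu\geq2$. An empty annulus alone does not produce such a pair. For instance, in $X=(0,1)\cup(2,3)$ there is none, since any two points have a third one between them. This is the difficulty that completion and compactness resolve in \cite{ST}. The iteration avoids it by stopping short of the fixed point, at the cost of a single factor $C_\mu$, however large $n$ is.
\end{remark}

\section{A local lower bound for the doubling ratio}\label{sec4}

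For each $n$, the proof of Theorem~\ref{main} involves only finitely many balls. Keeping track of them gives the following statement, in which $\mu$ need not be doubling.

\begin{corollary}\label{local}
Let $\mu$ be a Borel measure on $(X,d)$, positive and finite on every ball, and let $o,p\in X$ with $R=d(o,p)>0$. For every integer $n\geq1$ there exist $x\in B(o,2R)$ and $r\in[2^{-n-2}R,R]$ such that
$$
\mu(B(x,2r))\geq2^{n/(n+3)}\mu(B(x,r)).
$$
\end{corollary}

\begin{proof}
Rescale so that $R=2^{n+1}$, and follow the proof of Theorem~\ref{main}. In Case 2 we may assume that $\ell\leq R$, since otherwise $(o,p)$ is also an admissible choice for $(a,b)$. The doubling inequality is then applied only to the balls $B(x_j,2^{i-1})$, $0\leq i\leq n+2$, in Case 1, and to the balls $B(a,r_k)$ and $B(b,r_k)$, $1\leq k\leq n+1$, in Case 2. All of them have center in $B(o,2R)$ and radius in $[1/2,R]=[2^{-n-2}R,R]$. Let $K\geq1$ be the largest value of $\mu(B(x,2r))/\mu(B(x,r))$ over this finite family. The same computations, with $K$ in place of $C_\mu$, give $2^n\leq K^{n+3}$.
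\end{proof}

\end{document}
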